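\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The dynamical Mordell-Lang problem for \'etale maps]{The dynamical Mordell-Lang conjecture for \'etale maps with triangular Jacobian matrix over fields of positive characteristic}
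\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an \'etale self-map of $\A^N$ in characteristic $p$ whose Jacobian matrix is triangular or constant, with multiplicatively independent eigenvalues. We prove that for every point $\alpha$ and every subvariety $V$, the set of $n$ with $\Phi^n(\alpha)\in V$ consists, up to a finite set, of finitely many arithmetic progressions and $p$-sets, each $p$-set involving at most $\dim(V)$ variable powers of $p$. This is the conclusion conjectured by Ghioca and Scanlon, for maps which need not come from an algebraic group. It fails if the eigenvalues are only assumed to be transcendental. The proof is a version of Skolem's analytic method in characteristic $p$. The method also proves the conjecture for orbits converging to an attracting cycle with invertible differential, and hence for all liftings of Frobenius without periodic critical points.
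\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $p$ is a prime, $K$ is an algebraically closed field of characteristic $p$, and subvarieties are closed. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Single integers count as arithmetic progressions. Given a self-map $\Phi$ of a variety $X$, a point $\alpha$ and a subvariety $V$, the \emph{return set} is
$$S(\Phi,\alpha,V):=\{n\in\N_0\colon \Phi^n(\alpha)\in V\}.$$

In characteristic $0$, the Dynamical Mordell-Lang Conjecture \cite{GT09} says that return sets are finite unions of arithmetic progressions. Bell \cite{Bell} and Bell, Ghioca and Tucker \cite{BGT10} proved it for \'etale maps by Skolem's method: the orbit is covered by finitely many $p$-adic analytic arcs, and an arc not contained in $V$ meets it finitely often.

In characteristic $p$ the statement fails even for linear maps, since the equation $(t+1)^n=t^n+1$ holds exactly when $n$ is a power of $p$. A \emph{$p$-set of order at most $m$} is a subset of $\Z$ of the form
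\begin{equation}
\label{eq:pset}
\left\{c_0+c_1q^{k_1}+\cdots+c_mq^{k_m}\colon k_1,\dots,k_m\in\N_0\right\},
\end{equation}
where $q>1$ is a power of $p$ and $c_i\in\Q$. Following Derksen \cite{Derksen}, we call a subset of $\N_0$ \emph{$p$-normal} (of order at most $m$) if its large elements are those of a finite union of arithmetic progressions and $p$-sets (of order at most $m$). Ghioca and Scanlon proposed the following statement; see \cite[Conjecture~13.2.0.1]{book} and \cite[Conjecture~1.1]{CGSZ}.

\begin{conjecture}[Ghioca-Scanlon]
\label{conj}
For a self-map of a quasiprojective variety over $K$, all return sets are $p$-normal.
\end{conjecture}

Xie and Yang \cite{XY1,XY2}, and then Gao and Yang \cite{GY}, found counterexamples. So the problem is to decide which maps satisfy Conjecture~\ref{conj}. For an arbitrary map, it is known that a return set is a union of finitely many arithmetic progressions and a set of Banach density zero \cite{BGT15}. The exact results are of three kinds.
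\begin{enumerate}
\item[(i)] Derksen \cite{Derksen} proved the conjecture for linear maps. For maps whose iterates have bounded degree, Xie and Yang \cite{XY1} described the return sets using a wider notion of $p$-set.
\item[(ii)] For self-maps of tori, the conjecture was proved by Ghioca \cite{Ghioca} when $V$ is a curve. Corvaja, Ghioca, Scanlon and Zannier \cite{CGSZ} proved it when $\dim(V)\le 2$, and for group endomorphisms having no Frobenius part. Gao and Yang \cite{GY} treated the self-maps of semiabelian varieties with at most one cohomological Lyapunov multiplier in $p^{\Q}$.
\item[(iii)] There are situations without a group in which only arithmetic progressions occur. They include automorphisms of projective surfaces of positive entropy \cite{Xie}, totally inseparable liftings of Frobenius \cite{Yang}, and maps to which a comparison of height growth rates applies \cite{XY2}.
\end{enumerate}
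When $p$-sets appear in these results, they are controlled by a Mordell-Lang theorem for an algebraic group, such as that of Moosa and Scanlon \cite{MS}. As observed in \cite{CGSZ}, one obstacle to leaving this setting is the failure of the $p$-adic analytic tools.

We show that Skolem's method has a counterpart in characteristic $p$, and that it produces exactly the $p$-sets. It settles Conjecture~\ref{conj}, for all points and all subvarieties, for the maps below. Note that if $\Phi$ is an \'etale self-map of $\A^N$ with triangular Jacobian matrix $D\Phi$, then the diagonal entries of $D\Phi$ are constants, because their product is a unit.

\begin{theorem}
\label{thm:main}
Let $\Phi:\A^N\lra\A^N$ be an \'etale map over $K$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $D\Phi$ is triangular, and its eigenvalues are multiplicatively independent;
\item[(b)] $D\Phi$ is constant, and none of its eigenvalues is a $p$-th power in the subgroup of $K^*$ that they generate.
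\end{enumerate}
More generally, let $\Phi$ be a product of finitely many such maps. Then for every $\alpha\in\A^N(K)$ and every subvariety $V\subset\A^N$, the set $S(\Phi,\alpha,V)$ is $p$-normal of order at most $\dim(V)$.
\end{theorem}

The maps with $D\Phi$ equal to a constant matrix $A$ are
$$\Phi(z)=Az+h(z_1^p,\dots,z_N^p),$$
where $h$ is an \emph{arbitrary} polynomial map. They include the H\'enon automorphisms $(x,y)\mapsto(y,\,ax+by+h(y^p))$. We make no assumption on $h$, on dynamical degrees, or on the transcendence degree of $K$. The bound $\dim(V)$ is attained by the linear examples in \cite[Proposition~4.3]{CGSZ}. Taking factors of dimension one gives the following.

\begin{corollary}
Conjecture~\ref{conj} holds for $(z_1,\dots,z_N)\mapsto(f_1(z_1),\dots,f_N(z_N))$ whenever each $f_i$ is an \'etale self-map of $\A^1$ with $f_i'\notin\overline{\F}_p$.
\end{corollary}

Under an additional hypothesis, the conclusion from characteristic $0$ holds.

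\begin{theorem}
\label{thm:classical}
In Theorem~\ref{thm:main}, let $\Lambda$ be the group generated by all the eigenvalues of $D\Phi$. If the rank of $\Lambda$ equals the transcendence degree of $\F_p(\Lambda)$, then $S(\Phi,\alpha,V)$ is a finite union of arithmetic progressions.
\end{theorem}

This applies, for instance, to every map $z\mapsto tz+h(z_1^p,\dots,z_N^p)$ with $t\notin\overline{\F}_p$. Products of Drinfeld modules are of this form, and for them the result goes back to Ghioca and Tucker \cite{GT08}.

Transcendence of the eigenvalues is not sufficient in Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:sharp}
For odd $p$, Conjecture~\ref{conj} fails over $\overline{\F_p(t)}$ for a self-map of $\A^6$ with constant Jacobian matrix and eigenvalues $t,\,t+1,\,\pm t^{-p}$. It also fails for one with triangular Jacobian matrix and eigenvalues $t,\,t+1,\,\pm t^{-1}$.
\end{proposition}

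Our last theorem concerns arbitrary smooth varieties. It is an analogue of results of \cite{GT09} in characteristic $0$, with no hypothesis on the multiplicative relations among the eigenvalues.

\begin{theorem}
\label{thm:attracting}
Let $L$ be a local field of characteristic $p$, let $\Phi$ be a self-map of a smooth variety $X$ over $L$, and let $\alpha\in X(L)$. Assume that for some $m\in\N$ the points $\Phi^{mn}(\alpha)$ converge to a point at which each eigenvalue $\lambda$ of $D\Phi^m$ satisfies $0<|\lambda|<1$. Then $S(\Phi,\alpha,V)$ is $p$-normal for every subvariety $V\subset X$.
\end{theorem}

\begin{corollary}
\label{cor:frobenius}
Let $X$ be a smooth projective scheme over the valuation ring of $L$, and let $\Phi$ be an endomorphism of $X$ over this ring whose reduction has zero differential, for instance a lifting of Frobenius. If $\Phi$ is \'etale at its periodic points in $X(\overline L)$, then Conjecture~\ref{conj} holds for $\Phi$ over every $K\supset L$.
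\end{corollary}

We do not obtain a description of return sets for all maps, or even for all \'etale maps. In particular, our hypotheses exclude the group endomorphisms of tori, and we say nothing about the polynomial-exponential equations attached to them in \cite{CGSZ}.

The proof of Theorem~\ref{thm:main} has two ingredients. The first is an analytic logarithm which linearizes an iterate of $\Phi$ along the orbit. In characteristic $p$, small divisors prevent the linearization of maps as simple as $\lambda z+z^2$ \cite{Lin04}. Lindahl \cite{Lin10} showed that one-variable series $\lambda z+h(z^p)$ can nevertheless be linearized near a fixed point. We need several variables, and a polydisc large enough to contain a given orbit. We get both by filtering the ring of analytic functions by its subrings of functions of $z^{p^e}$. As in Poonen's arc lemma \cite{Poonen}, we argue with the operator of composition with the map.

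The second ingredient is a Mordell-Lang statement for analytic equations in $\lambda_1^n,\dots,\lambda_N^n$. It rests on the principle that the equations descend to a finite field near a $p$-adic limit of solutions. This principle comes from the work of Abramovich and Voloch \cite{AV}, and Ziegler \cite{Ziegler} developed it for formal groups. We iterate the descent, in the spirit of \cite{MS,Derksen}.

Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:reduction} we construct the logarithm and reduce the dynamical problem to an analytic one. Proposition~\ref{prop:sharp} is proved in Section~\ref{sec:example}. The analytic problem is solved in Section~\ref{sec:analytic}, and the main results are deduced in Section~\ref{sec:proofs}.

\section{Power series and $p$-sets in positive characteristic}
\label{sec:prelim}

\subsection{Convergent power series}
\label{sub:series}

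Let $\kappa$ be a finitely generated extension of $\F_p$, with largest finite subfield $\F_q$. Put $L=\kappa((t))$ and $\cO=\kappa[[t]]$, and let $v$ and $|\cdot|$ be the $t$-adic valuation and absolute value. The subfields $L^{p^e}=\kappa^{p^e}((t^{p^e}))$ are complete, $L$ is finite over each of them, and
\begin{equation}
\label{eq:constants}
\bigcap_{e\ge0}L^{p^e}=\F_q.
\end{equation}

For $w=(w_1,\dots,w_r)$, let $L\{w\}$ be the ring of power series converging near $0$. It is a Noetherian local ring with completion $L[[w]]$, and the inverse function theorem holds for it (see \cite{GR}). So for an ideal $I\subset L\{w\}$, the ideal $\widehat I=IL[[w]]$ is the $(w)$-adic closure of $I$, and $\widehat I\cap L\{w\}=I$.

Order the exponents in $\N_0^r$ by total degree and then lexicographically. Let $E$ be the set of lowest exponents of the nonzero elements of $\widehat I$. By Gaussian elimination, for each $\beta\in E$ the ideal $\widehat I$ has a unique element
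\begin{equation}
\label{eq:echelon}
G_\beta=w^\beta+\sum_{\sigma\notin E,\ \sigma>\beta}c_{\beta\sigma}w^\sigma .
\end{equation}
We call these series the \emph{echelon basis} of $I$. Each $H=\sum H_\sigma w^\sigma\in\widehat I$ satisfies
\begin{equation}
\label{eq:expand}
H=\sum_{\beta\in E}H_\beta G_\beta .
\end{equation}
Since ideals are closed, the $G_\beta$ generate $\widehat I$. If they converge, they generate $I$.

\subsection{Descent}

For $Y\subset L^r$, let $I(Y)\subset L\{w\}$ be the ideal of the series which vanish at all points of $Y$ sufficiently close to $0$.

\begin{lemma}
\label{lem:descent}
Let $y\in(L^*)^r$ and $e\in\N$. Assume that the points of $Y$ close to $0$ lie in $y_1L^{p^e}\times\cdots\times y_rL^{p^e}$. Then the echelon basis of $I(Y)$ satisfies $c_{\beta\sigma}y^{\sigma-\beta}\in L^{p^e}$ for all $\beta,\sigma$.
\end{lemma}

\begin{proof}
After rescaling the variables we may take $y=(1,\dots,1)$. Let $\pi:L\to L^{p^e}$ be an $L^{p^e}$-linear map with $\pi(1)=1$. It is bounded, so it acts coefficientwise on $L\{w\}$. We have $(\pi G)(x)=\pi(G(x))$ for small $x\in(L^{p^e})^r$. Hence $\pi$ preserves $I(Y)$ and its closure. By the uniqueness in \eqref{eq:echelon}, $\pi G_\beta=G_\beta$.
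\end{proof}

\subsection{Properties of $p$-sets}
\label{sub:psets}

We will meet sets of the form \eqref{eq:pset} with $p$-adic coefficients.

\begin{lemma}
\label{lem:integers}
For $a_0,\dots,a_m\in\Q_p$, the integers in $\{a_0+\sum_{i=1}^ma_iq^{k_i}\colon k_i\in\N_0\}$ form a finite union of $p$-sets of order at most $m$.
\end{lemma}

\begin{proof}
If all $a_i$ are rational, this holds because $q^k$ is eventually periodic modulo their common denominator. Otherwise choose a $\Q$-linear map $\varphi:\Q_p\to\Q$ which kills $\Q$ but not all the $a_i$. An integer value satisfies $\sum_{i=0}^m\varphi(a_i)q^{k_i}=0$, where $k_0=0$. Such a sum has at least two nonzero terms, and the two largest exponents among its nonzero terms differ by a bounded amount. So one of finitely many relations $k_j=k_i+c$, with $i\ne j$, holds. Each relation defines a subset of the same form with one variable fewer, and we conclude by induction on $m$.
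\end{proof}

It follows that intersections of $p$-normal sets are $p$-normal. Indeed, let $C,C'$ be $p$-sets, which we may split so that they have the same $q$. For $C\cap C'$, apply the lemma to $\{x+\xi(x-x')\colon x\in C,\ x'\in C'\}$ with $\xi\in\Q_p\setminus\Q$. For $C\cap(j+m\Z)$, apply it to $(C-j)/m$.

\begin{theorem}[Derksen \cite{Derksen}]
\label{thm:derksen}
The zero set of a linear recurrence sequence over a field of characteristic $p$ is $p$-normal.
\end{theorem}

Finally, we have
\begin{equation}
\label{eq:iterate}
S(\Phi,\alpha,V)=\bigcup_{j=0}^{m-1}\left(j+m\cdot S(\Phi^m,\alpha,\Phi^{-j}(V))\right),
\end{equation}
and $\dim\Phi^{-j}(V)\le\dim(V)$ when $\Phi$ is \'etale. So in proving our theorems we may replace $\Phi$ by an iterate. We may also replace $\alpha$ by a later point of its orbit.

\section{Reduction of the dynamical problem to an analytic equation}
\label{sec:reduction}

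We keep the notation of Section~\ref{sub:series}. Let $\cT=L\langle z_1,\dots,z_N\rangle$ be the Banach algebra of power series whose coefficients tend to $0$, normed by the largest absolute value of a coefficient. Let $\cT_e=L\langle z_1^{p^e},\dots,z_N^{p^e}\rangle\subset\cT$.

Given nonzero $\lambda_1,\dots,\lambda_N$ and integers $0\le\rho(i)<i$, we put
$$\Gamma=\langle\lambda_1,\dots,\lambda_N\rangle,\qquad \Gamma^p=\{\gamma^p\colon\gamma\in\Gamma\},\qquad \Gamma_i=\langle\lambda_1,\dots,\lambda_{\rho(i)}\rangle\cdot\Gamma^p .$$

\begin{proposition}
\label{prop:log}
Let $g=(g_1,\dots,g_N)\in\cO[z]^N$ satisfy $g_i\equiv z_i\pmod t$ and
$$g_i=\lambda_iz_i+h_i\quad\text{with}\quad h_i\in\cT_1[z_1,\dots,z_{\rho(i)}].$$
Assume that, for each $i$, the closure of $\Gamma_i$ in $L$ does not contain $\lambda_i$. Then there exist $\ell_i\in z_i+\cT_1[z_1,\dots,z_{\rho(i)}]$ such that
$$\ell_i\circ g=\lambda_i\ell_i\qquad(i=1,\dots,N).$$
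Moreover, $n\mapsto g^n(0)$ extends to a continuous map $\Z_p\to\cO^N$.
\end{proposition}

\begin{proof}
Let $U$ be the operator $\psi\mapsto\psi\circ g$ on $\cT$. We have $\|U-1\|\le|t|$ and $U^{p^e}-1=(U-1)^{p^e}$, which proves the last assertion. The series $g_j^{p^e}$ lies in $\cT_e$ and is congruent to $z_j^{p^e}$ modulo $t^{p^e}$. So $U$ preserves $\cT_e$, and
\begin{equation}
\label{eq:norm}
\left\|(U-1)|_{\cT_e}\right\|\le|t|^{p^e}.
\end{equation}

The ring $\cT_e$ is free over $\cT_{e+1}$, with basis $z^{p^e\beta}$ for $\beta\in\{0,\dots,p-1\}^N$. Write $\sigma\prec\beta$ if $\sigma_j<\beta_j$ for the largest $j$ at which $\sigma$ and $\beta$ differ. We have
$$Uz_j^{p^e}=\lambda_j^{p^e}z_j^{p^e}+h_j^{p^e},\qquad h_j^{p^e}\in\cT_{e+1}[z_1^{p^e},\dots,z_{j-1}^{p^e}].$$
Expanding products, we find for $\psi\in\cT_{e+1}$ that
\begin{equation}
\label{eq:triangular}
U(z^{p^e\beta}\psi)\in\lambda^{p^e\beta}z^{p^e\beta}\,U\psi+\sum_{\sigma\prec\beta}z^{p^e\sigma}\cT_{e+1}.
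\end{equation}
Thus $U|_{\cT_e}$ is block triangular, with finitely many diagonal blocks $\lambda^{p^e\beta}U|_{\cT_{e+1}}$.

Fix $i$. We claim that \emph{$U-\mu$ is bijective on $\cT_e$ for all $e\ge1$ and all $\mu\in\lambda_i\Gamma_i$.} The $\lambda_j$ lie in $1+t\cO$, so our hypothesis gives $\delta>0$ with $|\mu-1|\ge\delta$ for all these $\mu$. If $|t|^{p^e}<\delta$, the claim follows from \eqref{eq:norm} by a geometric series. Suppose that it holds for $e+1$, where $e\ge 1$. The diagonal blocks of $U-\mu$ on $\cT_e$ are
$$\lambda^{p^e\beta}\left(U-\mu\lambda^{-p^e\beta}\right)\Big|_{\cT_{e+1}},$$
and $\mu\lambda^{-p^e\beta}\in\lambda_i\Gamma_i$ because $\Gamma^p\subset\Gamma_i$. So they are bijective, and the claim follows by descending induction.

The module $M=\cT_1[z_1,\dots,z_{\rho(i)}]$ is stable under $U$. It is free over $\cT_1$ on those $z^\beta$ which involve only $z_1,\dots,z_{\rho(i)}$, and for these $\beta$ we have $\lambda^\beta\in\Gamma_i$. By the claim and \eqref{eq:triangular} with $e=0$, the operator $U-\lambda_i$ is bijective on $M$. Take $\psi_i\in M$ with $(U-\lambda_i)\psi_i=-h_i$, and put $\ell_i=z_i+\psi_i$.
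\end{proof}

Let $\mu=(\mu_1,\dots,\mu_r)$, where $r\ge1$ and $\mu_j\in1+t\cO$, $\mu_j\ne1$. For $\nu\in\Z_p$ put
$$\epsilon(\nu)=(\mu_1^\nu-1,\dots,\mu_r^\nu-1).$$
The map $\epsilon$ is a homeomorphism of $\Z_p$ onto its image.

\begin{definition}
\label{def:analytic}
A closed set $Z\subset\Z_p$ is \emph{$\mu$-analytic} if for each $a\in Z$ there are finitely many $F_j\in L\{w\}$ such that, for all sufficiently small $\nu\in\Z_p$,
$$a+\nu\in Z\quad\Longleftrightarrow\quad F_j(\epsilon(\nu))=0\ \text{ for all }j.$$
It has \emph{dimension at most $d$} if the $F_j$ can always be chosen so that the quotient of $L\{w\}$ by them has dimension at most $d$.
\end{definition}

\begin{theorem}
\label{thm:reduction}
Let $\Phi,\alpha,V$ be as in Theorem~\ref{thm:main}. Up to a finite set, $S(\Phi,\alpha,V)$ is a finite union of sets $j+m(Z\cap\N_0)$, where $j\in\N_0$, $m\in\N$, and $Z\subset\Z_p$ is closed and has the following properties for a suitable $L$.
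\begin{enumerate}
\item[(1)] Either $Z$ is open, or it is $\mu$-analytic of dimension at most $\dim(V)$ for some $\mu$.
\item[(2)] Under the hypothesis of Theorem~\ref{thm:classical}, $Z$ is $\mu$-analytic for some $\mu$ such that $G(\epsilon(\nu))\ne0$ whenever $G\in\F_q[[w]]$ and $\nu\in\Z_p$ are nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
We use \eqref{eq:iterate} freely. If $\Phi$ is a product, we carry out the first three steps for each factor, with a common ring $B$, ideal $\fn$ and iterate.

\emph{Step 1: normal form.} In case (a), order the variables so that $D\Phi$ is lower triangular, and put $\rho(i)=i-1$. In case (b), some power of $D\Phi$ with exponent a power of $p$ is diagonalizable. So we may assume that $D\Phi$ is diagonal, and we put $\rho(i)=0$. In both cases, if $\lambda_1,\dots,\lambda_N$ are the diagonal entries,
\begin{equation}
\label{eq:shape}
\Phi_i-\lambda_iz_i\in K[z_1,\dots,z_{\rho(i)},z_1^p,\dots,z_N^p]\qquad\text{and}\qquad\lambda_i\notin\Gamma_i .
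\end{equation}
Both conditions pass to iterates. For the second, note that a root of unity in $\Gamma$ has order prime to $p$, and so lies in $\Gamma^p$. Hence $\lambda_i^m=\gamma^m$ with $\gamma\in\Gamma_i$ would give $\lambda_i\in\Gamma_i$. The same remark shows that $\lambda_i\notin\overline{\F}_p$.

\emph{Step 2: choice of $L$.} Let $B\subset K$ be a smooth finitely generated $\F_p$-algebra containing the coefficients of $\Phi$ and of equations for $V$, the coordinates of $\alpha$, and the $\lambda_i^{\pm1}$. Let $K_0$ be its field of fractions and $s=\dim B\ge1$. Choose a maximal ideal $\fn$, with residue field $\F_q$ and regular parameters $u_1,\dots,u_s\in B$. Let $\kappa=\F_q(x_2,\dots,x_s)$ be a rational function field. The substitution $u_1\mapsto t$, $u_j\mapsto x_jt$ for $j\ge2$, embeds the completion $\widehat B=\F_q[[u_1,\dots,u_s]]$ into $\cO$.

The orbit of $\alpha$ is eventually periodic modulo $\fn$. So we may assume that $\Phi(\alpha)\equiv\alpha$ and $\lambda_i\equiv1$ modulo $\fn$. Then
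$$g_0(z)=t^{-1}\left(\Phi(\alpha+tz)-\alpha\right)$$
has coefficients in $\cO$. Modulo $t$, it is an affine map with unipotent linear part. Hence an iterate $g$ of $g_0$ is congruent to the identity modulo $t$. We replace $(\Phi,\alpha)$ by $(g,0)$, and change $V$ accordingly. The conditions \eqref{eq:shape} hold for $g$, with $L$ in place of $K$, and the eigenvalues $\lambda_i$ of $Dg$ lie in $B^*$.

\emph{Step 3: $\lambda_i$ is not in the closure of $\Gamma_i$.} The $p^s$ monomials in $t,x_2,\dots,x_s$ with exponents less than $p$ lie in $K_0$ and are linearly independent over $L^p$. As $[K_0:K_0^p]=p^s$, they form a basis of $K_0$ over $K_0^p$. Hence $K_0\cap L^p=K_0^p$, and by induction $K_0\cap L^{p^e}=K_0^{p^e}$.

The unit group $B^*$ is finitely generated \cite[Chapter~2, \S7]{Lang}. So some $p^c$ kills the $p$-primary torsion of $B^*/\Gamma$. Let $\gamma\in\Gamma$ be equal to $y^{p^{c+1}}$ with $y\in L$. Then $y\in K_0$, hence $y\in B^*$ by normality, hence $y^{p^c}\in\Gamma$. This proves that
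\begin{equation}
\label{eq:powers}
\Gamma\cap L^{p^{c+1}}\subset\Gamma^p.
\end{equation}
An element of the closure of $\Gamma_i$ is a product of generators of $\Gamma_i$ with exponents in $\Z_p$, so it lies in $\Gamma_i\cdot L^{p^{c+1}}$. If $\lambda_i$ were such an element, then \eqref{eq:powers} would give $\lambda_i\in\Gamma_i$, contrary to \eqref{eq:shape}.

\emph{Step 4: proof of (1).} Proposition~\ref{prop:log} gives $\ell=(\ell_1,\dots,\ell_N)$ and a continuous map $\phi:\Z_p\to\cO^N$ with $\phi(n)=g^n(0)$. Put $Z=\phi^{-1}(V)$. By continuity,
$$\ell_i(\phi(a+\nu))=\lambda_i^\nu\,\ell_i(\phi(a))\qquad(a,\nu\in\Z_p).$$
The matrix $D\ell$ is unipotent everywhere. Let $a\in Z$ and $y=\ell(\phi(a))$, and let $\ell^{-1}$ be the local analytic inverse of $\ell$ which sends $y$ to $\phi(a)$. For small $\nu$,
\begin{equation}
\label{eq:arc}
\phi(a+\nu)=\ell^{-1}(\lambda_1^\nu y_1,\dots,\lambda_N^\nu y_N).
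\end{equation}
The set of $i$ with $y_i\ne0$ does not depend on $a$. If it is empty, then $Z$ is open. Otherwise we renumber it as $\{1,\dots,r\}$ and take $\mu=(\lambda_1,\dots,\lambda_r)$. Let the $F_j$ be the pullbacks of the equations of $V$ by
$$w\longmapsto\ell^{-1}\left(y_1(1+w_1),\dots,y_r(1+w_r),0,\dots,0\right).$$
This map is an immersion, so the quotient of $L\{w\}$ by the $F_j$ is a quotient of the analytic local ring of $V$ at $\phi(a)$. Its dimension is therefore at most $\dim(V)$.

\emph{Step 5: proof of (2).} Let $\theta_1,\dots,\theta_r\in\Lambda$ be a basis of $\Lambda$ modulo torsion. By hypothesis they are algebraically independent. In Step~2 we may choose $B$ containing $\Lambda$ so that all fibres of $\Spec B\to\Spec\F_p[\theta_1,\dots,\theta_r]$ have dimension at most $s-r$.

Say that $g$ is conjugate to the $m$-th iterate of the original map. Its eigenvalues generate $\Lambda^m$, which lies in $1+\fn$ and so is torsion free. Therefore they are Laurent monomials in the elements $\mu_j=\theta_j^m$, and \eqref{eq:arc} shows that $Z$ is $\mu$-analytic. For $\nu\ne0$, the element $\mu_j^\nu-1$ is a unit of $\widehat B$ times a power of $\mu_j-1$. The locus $\mu_1=\dots=\mu_r=1$ is a finite union of fibres, so it has dimension at most $s-r$. Hence the $r$ coordinates of $\epsilon(\nu)$ are part of a system of parameters of $\widehat B$. In particular, they satisfy no nonzero power series relation over $\F_q$.
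\end{proof}

At an attracting point we use instead the following form of the Poincar\'e-Dulac theorem. In characteristic $p$, the resonant terms disappear upon iteration.

\begin{lemma}
\label{lem:sink}
Let $g$ be a germ of analytic self-map of $(L^N,0)$ such that each eigenvalue $\lambda_i$ of $Dg(0)$ satisfies $0<|\lambda_i|<1$. Over a finite extension of $L$, an iterate of $g$ is analytically conjugate to a diagonal linear map.
\end{lemma}

\begin{proof}
After iterating and rescaling, $g$ has coordinates in $\cT$ of norm at most $|t|$. Let $\fm=(z_1,\dots,z_N)\subset\cT$. The operator $U$ of composition with $g$ has norm at most $|t|^j$ on $\fm^j$. Fix $j\ge2$ for which this norm is less than every $|\lambda_i|$; the inequality persists for iterates. Extending $L$, and replacing $g$ by $g^{p^e}$ for large $e$, we may assume that $U$ is diagonalizable on $\fm/\fm^j$. Choose eigenvectors there which map to a basis of $\fm/\fm^2$. Their eigenvalues are the $\lambda_i$. Since $U-\lambda_i$ is bijective on $\fm^j$, they lift to eigenvectors in $\fm$, and these are the required coordinates.
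\end{proof}

\section{Return sets when the hypothesis on the eigenvalues fails}
\label{sec:example}

Gao and Yang \cite{GY} discovered that $\{p^a+p^{p^a}\colon a\in\N_0\}$ is a return set. We reproduce their set using maps with transcendental eigenvalues.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $e\in\{1,p\}$. On $\A^6$ take coordinates $x$, $y$ and $z_{c,j}$, for $c\in\{1,-1\}$ and $j\in\{1,2\}$. Define $\Phi$ by
$$x\mapsto tx,\qquad y\mapsto(t+1)y,\qquad z_{c,j}\mapsto t^{-e}\left(cz_{c,j}+x^{e(p-1)}z_{c,j}^p\right).$$
The matrix $D\Phi$ is triangular, and it is constant if $e=p$. Let $\alpha$ be the point $x=y=1$, $z_{c,j}=t^j$. The function $W_{c,j}=x^ez_{c,j}$ satisfies $W_{c,j}\circ\Phi=cW_{c,j}+W_{c,j}^p$. So its value at $\Phi^n(\alpha)$ is $(F+c)^n(t^j)$, where $F$ is the $p$-th power map.

Put $s_j=(W_{1,j}-W_{-1,j})/2$. Let $V$ be the zero locus of the resultant of the two polynomials
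$$T^2-(y-x-1)T+x\qquad\text{and}\qquad T^2-s_1T+(s_1^2-s_2)/2 .$$
Let $n=p^a+p^b$ with $a\le b$, and write $t_k=t^{p^k}$. Then $(F+c)^n=F^n+c(F^{p^a}+F^{p^b})+1$. So at $\Phi^n(\alpha)$ we have
$$x=t_at_b,\qquad y=(t_a+1)(t_b+1),\qquad s_j=t_{p^a}^j+t_{p^b}^j .$$
The first polynomial has roots $t_a,t_b$, and the second has roots $t_{p^a},t_{p^b}$. They share a root exactly when $b=p^a$. Hence
$$S(\Phi,\alpha,V)\cap\{p^a+p^b\colon a,b\in\N_0\}=\{p^a+p^{p^a}\colon a\in\N_0\}.$$
This set is infinite and has $O(\log\log M)$ elements up to $M$, whereas an infinite $p$-normal set has $\gg\log M$. By Section~\ref{sub:psets}, $S(\Phi,\alpha,V)$ is not $p$-normal.
\end{proof}

\section{An analytic Mordell-Lang result}
\label{sec:analytic}

Fix $\mu$ and $\epsilon$ as in Definition~\ref{def:analytic}, and put $R=\F_q[[w]]$. For an ideal $J\subset R$, consider the closed set
$$Z(J)=\{\nu\in\Z_p\colon G(\epsilon(\nu))=0\text{ for all }G\in J\}.$$
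Since $G(\epsilon(q\nu))=G(\epsilon(\nu))^q$ for $G\in R$, we have
\begin{equation}
\label{eq:scaling}
\nu\in Z(J)\quad\Longleftrightarrow\quad q\nu\in Z(J).
\end{equation}

\begin{theorem}
\label{thm:analytic}
The following statements hold.
\begin{enumerate}
\item[(A)] A $\mu$-analytic set $Z$ of dimension at most $d$ is a finite union of sets $a+q^eZ(J)$ with $\dim R/J\le d$. The set $Z\cap\N_0$ is $p$-normal of order at most $d$.
\item[(B)] Assume $\kappa=\F_q$. Let each of $\lambda_1,\dots,\lambda_r$ be a positive power of $t$ times an element of $1+t\cO$. For an ideal $I\subset L\{w\}$, let $S(I)$ be the set of large $n$ such that a finite set of generators of $I$ vanishes at $\lambda^n=(\lambda_1^n,\dots,\lambda_r^n)$; it is well defined up to a finite set. Then $S(I)$ is $p$-normal.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (B) extends Theorem~\ref{thm:derksen} to convergent series. Over $\mathbb C$, the corresponding extension of the Skolem-Mahler-Lech theorem is false \cite{Yang2}.
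\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}, part (A)]
For $a\in Z$, let $I_a=I(\{\epsilon(\nu)\colon a+\nu\in Z\})$. If $\nu\in p^e\Z_p$, then $\epsilon(\nu)$ has coordinates in $L^{p^e}$. By Lemma~\ref{lem:descent} and \eqref{eq:constants}, the echelon basis of $I_a$ lies in $R$. Let $J_a$ be the ideal of $R$ that it generates; it is proper, and $I_a=J_aL\{w\}$.

The ideal $I_a$ contains the local equations $F_j$ of $Z$. So $Z$ coincides near $a$ with $a+Z(J_a)$. By \eqref{eq:scaling}, for large $e$,
$$Z\cap(a+q^e\Z_p)=a+q^eZ(J_a).$$
The rings $R/J_a$ and $L\{w\}/I_a$ have the same Hilbert-Samuel function, so $\dim R/J_a\le d$. The first assertion now follows from the compactness of $Z$. By Lemma~\ref{lem:integers}, the second is a consequence of the following statement.

\smallskip
\emph{Claim. If $Z(J)\ne\Z_p$, then $Z(J)$ is a finite union of sets $\{\sum_{i=1}^ma_iq^{k_i}\colon k_i\in\N_0\}$, with $a_i\in\Z_p$ and $0\le m\le\dim R/J$.}
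\smallskip

We use induction on $\dim R/J$. Passing to the minimal primes over $J$, we may assume that $J$ is prime. For $a\in\Z_p$, let $\tau_a$ be the $\cO$-algebra automorphism of $\cO[[w]]$ given by $1+w_j\mapsto\mu_j^a(1+w_j)$. It is the identity modulo $t$, and
$$(\tau_aG)(\epsilon(\nu))=G(\epsilon(a+\nu)).$$
In particular $Z(J)$ is $\mu$-analytic. Let $a\in Z(J)$ be nonzero, and let $I_a$ and $J_a$ be the ideals attached above to the set $Z(J)$.

For $G\in J$ we have $\tau_aG\in I_a\cap\cO[[w]]$. By \eqref{eq:expand}, $\tau_aG=\sum_\beta H_\beta G_\beta$, where the $G_\beta$ form the echelon basis of $I_a$, and $H_\beta\in\cO$ is congruent modulo $t$ to the coefficient of $w^\beta$ in $G$. As ideals in a Noetherian local ring are closed, this identity and its reduction modulo $t$ give
\begin{equation}
\label{eq:translate}
\tau_a(J)\subset J_a\,\cO[[w]]\qquad\text{and}\qquad J\subset J_a .
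\end{equation}
Raising all coefficients to the power $q$ is a ring endomorphism of $\cO[[w]]$. It fixes $R$, and it sends $\tau_aG$ to $\tau_{qa}G$ for $G\in R$. So the first inclusion in \eqref{eq:translate} holds for every $\tau_{q^ka}$, and therefore
\begin{equation}
\label{eq:inclusion}
q^ka+Z(J_a)\subset Z(J)\qquad\text{for all }k\in\N_0 .
\end{equation}

Suppose that $J_a=J$. Then the closed set $Z(J)$ is stable under adding $a$, so it contains $a\Z_p$. By \eqref{eq:scaling} it equals $\Z_p$, which was excluded. Hence $J_a\supsetneq J$, and $\dim R/J_a<\dim R/J$ because $J$ is prime. (If $\dim R/J=0$, this shows that $Z(J)=\{0\}$.) Also $Z(J_a)\ne\Z_p$ by \eqref{eq:inclusion}, so the Claim holds for $J_a$.

The compact set $Z(J)\setminus q\Z_p$ is covered by the sets $a+Z(J_a)$, for $a$ in a finite subset $A$ of it. By \eqref{eq:scaling}, each nonzero element of $Z(J)$ lies in some set $q^k(a+Z(J_a))\subset q^ka+Z(J_a)$ with $a\in A$. Together with \eqref{eq:inclusion}, this gives
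$$Z(J)=\{0\}\cup\bigcup_{a\in A}\ \bigcup_{k\in\N_0}\left(q^ka+Z(J_a)\right),$$
and the Claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}, part (B)]
Suppose that the statement is false. Since $L\{w\}$ is Noetherian, we may choose $I$ maximal such that $S=S(I)$ is not $p$-normal.

\emph{Step 1: $S$ contains no infinite arithmetic progression.} Suppose that it contains one, of difference $M$. For $G\in I$, write $G(\lambda^n)=\sum_\gamma b_\gamma\gamma^n$, where $\gamma$ runs over the distinct monomials in the $\lambda_i$. If some $b_\gamma$ is nonzero, let $\gamma_1,\dots,\gamma_s$ be the $\gamma$ of largest absolute value with $b_\gamma\ne0$. Then $\sum_ib_{\gamma_i}(\gamma_i/\gamma_1)^n$ tends to $0$ along the progression. The $\lambda_i$ generate a torsion free group, so the $(\gamma_i/\gamma_1)^M$ are distinct. Inverting a Vandermonde matrix gives $b_{\gamma_1}=0$, which is false. So all $b_\gamma$ vanish, and $S$ is cofinite, a contradiction.

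\emph{Step 2: centres.} For $S'\subset S$, the ideal $I'=I(\{\lambda^n\colon n\in S'\})$ contains $I$. Call $S'$ \emph{thin} if $I'\ne I$. In that case $S'\subset S(I')\subset S$ up to finite sets, and $S(I')$ is $p$-normal. So $S$ is not a finite union of thin sets. Call $\nu\in\Z_p$ a \emph{centre} if none of the sets $S\cap(\nu+p^e\Z_p)$ is thin. By compactness, there is a centre $\nu$.

Let $c=c_{\beta\sigma}$ be a nonzero coefficient in the echelon basis of $I$, and put $\gamma=\lambda^{\sigma-\beta}$. Lemma~\ref{lem:descent}, with $y=\lambda^n$, gives
\begin{equation}
\label{eq:centre}
c\gamma^n\in L^{p^e}\qquad\text{for all integers }n\equiv\nu\pmod{p^e}.
\end{equation}
Taking valuations, we get $v(c)+\nu\,v(\gamma)=0$.

Suppose that $v(\gamma)=0$ for all these coefficients. Only finitely many $\sigma$ give a prescribed value of $v(\lambda^\sigma)$, so each $G_\beta$ is a polynomial. Then $S$ is $p$-normal by Theorem~\ref{thm:derksen}, a contradiction. Hence some $v(\gamma)$ is nonzero. It follows that $\nu$ is rational, and that it is the only centre.

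\emph{Step 3: self-similarity.} With $c$ and $\gamma$ as above, write $\gamma=t^{v(\gamma)}\eta$, where $\eta\in1+t\F_q[[t]]$. As $\nu\,v(\gamma)=-v(c)$ is an integer, the element $ct^{\nu v(\gamma)}\eta^\nu$ of $L$ is defined. By \eqref{eq:centre} it lies in every $L^{p^e}$, hence in $\F_q$. So $G_\beta$ converges for $|w_i|<|\lambda_i|^\nu$, and for integers $n>\nu$ we have
\begin{equation}
\label{eq:u}
u_\beta(n):=\lambda^{-n\beta}G_\beta(\lambda^n)=\sum_\sigma b_\sigma\,t^{v_\sigma(n-\nu)}\,\eta_\sigma(t)^{n-\nu},
\end{equation}
with $b_\sigma\in\F_q$, $\eta_\sigma\in1+t\F_q[[t]]$, and integers $v_\sigma\to\infty$.

Fix finitely many $G_\beta$ which generate $I$. Changing $S$ by a finite set, we may take it to be the set of integers $n>\nu$ at which the corresponding $u_\beta$ vanish. Let $Q>1$ be a power of $q$ with $(Q-1)\nu\in\Z$, and put $\psi(n)=\nu+Q(n-\nu)$. By \eqref{eq:u}, $u_\beta(\psi(n))=u_\beta(n)^Q$. Since $\psi(\Z)=\Z\cap(\nu+Q\Z_p)$, we obtain
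\begin{equation}
\label{eq:selfsimilar}
S=\bigcup_{k\in\N_0}\psi^k(S_0),\qquad\text{where } S_0=S\setminus(\nu+Q\Z_p).
\end{equation}

There is no centre outside $\nu+Q\Z_p$, so $S_0$ is a finite union of thin sets. In view of Step~1, $S_0$ is covered by finitely many $p$-sets $C$, each of one of two types:
\begin{enumerate}
\item[(i)] $C$ is a single element of $S$;
\item[(ii)] $C$ is unbounded above, and all its large elements lie in $S$.
\end{enumerate}
Replacing $Q$ by $Q^l$ replaces $S_0$ by $\bigcup_{k<l}\psi^k(S_0)$, and $\psi$ preserves both types. So, after splitting the exponents into residue classes, we may assume that each $C$ has the form $\{c_0+\sum_{i=1}^mc_iQ^{k_i}\}$. Since $C\subset\Z$, we have $(Q-1)c_i\in\Z$ for all $i$. Put $d_0=c_0-\nu$ and $d_i=c_i$ for $i\ge1$. Then
$$C^*=\Big\{\nu+\sum_{i=0}^md_iQ^{k_i}\colon k_0,\dots,k_m\in\N_0\Big\}$$
is a $p$-set, and it contains every $\psi^k(C)$.

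\emph{Step 4: every $n\in C^*$ with $n>\nu$ lies in $S$.} For type (i), this follows from \eqref{eq:selfsimilar}. For type (ii), we may assume that $m\ge1$ and $d_m>0$. Fix one of the chosen $\beta$, and consider the formal series
$$H=\sum_\sigma b_\sigma\prod_{i=0}^mT_i^{v_\sigma d_i}\,\eta_\sigma(T_i)^{d_i},$$
which has coefficients in $\F_q$ and exponents in $\frac1{Q-1}\Z$. Suppose that $n=\nu+\sum d_iQ^{k_i}>\nu$, and substitute $T_i=t^{Q^{k_i}}$, using a fixed $(Q-1)$-th root of $t$. The terms of the fully expanded series tend to $0$, and their sum is $u_\beta(n)$. So it suffices to prove that $H=0$.

Since $d_m>0$, we may view $H$ as a Laurent series in a root of $T_m$. Each coefficient involves finitely many $\sigma$, so it is a power series in roots of $T_0,\dots,T_{m-1}$, divided by a monomial. Suppose that some coefficient is nonzero. It remains nonzero when we substitute $T_i=t^{Q^{k_i}}$ with $0=k_0,k_1,\dots,k_{m-1}$ increasing fast enough, because its lexicographically lowest monomial then dominates. We obtain a nonzero Laurent series in one variable which converges near $0$. It vanishes at $T_m=t^{Q^{k}}$ for all large $k$, since the large elements of $C$ lie in $S$. This is impossible, so $H=0$.

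By \eqref{eq:selfsimilar} and Step~4, $S$ is the union of the finitely many sets $C^*\cap(\nu,\infty)$. So $S$ is $p$-normal, which is the desired contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:classical} and \ref{thm:attracting}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be one of the sets in Theorem~\ref{thm:reduction}~(1). If $Z$ is open, then by compactness $Z\cap\N_0$ is a finite union of arithmetic progressions. Otherwise $Z\cap\N_0$ is $p$-normal of order at most $\dim(V)$, by Theorem~\ref{thm:analytic}~(A). This property is preserved by the maps $n\mapsto j+mn$ and by finite unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Take $Z$ and $\mu$ as in Theorem~\ref{thm:reduction}~(2). Then $Z(J)=\Z_p$ if $J=0$, and $Z(J)\subset\{0\}$ otherwise. By Theorem~\ref{thm:analytic}~(A), $Z$ is a finite union of points and sets $a+q^e\Z_p$.
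\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attracting}]
Replacing $\Phi$ by an iterate, we may assume that the orbit converges to a fixed point $P$. By Lemma~\ref{lem:sink}, after extending $L$ and iterating again, there are local coordinates $\ell$ centred at $P$ in which $\Phi$ is diagonal, with eigenvalues $\lambda_1,\dots,\lambda_N$. Write $L=\F_q((t))$. After passing to the $(q-1)$-th iterate, the $\lambda_i$ are as in Theorem~\ref{thm:analytic}~(B). There is $y\in L^N$ such that
$$\Phi^n(\alpha)=\ell^{-1}(y_1\lambda_1^n,\dots,y_N\lambda_N^n)$$
for all large $n$. Apply Theorem~\ref{thm:analytic}~(B) to the pullback of the ideal of $V$ under $w\mapsto\ell^{-1}(y_1w_1,\dots,y_Nw_N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frobenius}]
The generic fibre of $(X,\Phi)$ is defined over a finitely generated field $K_1\subset L$. The point $\alpha$ and the subvariety $V$ are defined over a finitely generated extension $K_2$ of $K_1$. Since $L$ has infinite transcendence degree over $K_1$, the field $K_2$ embeds over $K_1$ into a finite extension of $L$. This does not change the return set, so we may assume that $\alpha$ and $V$ are defined over $L$.

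As $X$ is projective and the residue field is finite, some point of the orbit lies in a residue polydisc which is stable under an iterate $\Phi^m$. We identify this polydisc with $t\cO^N$. On it, $\Phi^m$ is given by power series over $\cO$ whose linear terms vanish modulo $t$, so $\Phi^m$ is a contraction. Its fixed point attracts the whole polydisc, and the eigenvalues there have absolute value less than $1$. They are nonzero by hypothesis, so Theorem~\ref{thm:attracting} applies.
\end{proof}

\begin{remark}
Almost all liftings of the $q$-th power Frobenius of $\mathbb P^N$, for the Haar measure on their coefficients, satisfy the hypothesis of Corollary~\ref{cor:frobenius}. It is enough to see that the algebraic condition of having a critical point fixed by $\Phi^n$ is not satisfied by all endomorphisms of degree $q$. For a lifting, the fixed points of $\Phi^n$ reduce to the finite set $\mathbb P^N(\F_{q^n})$. In an affine chart we have $\Phi\equiv z^q+th(z)\pmod{t^2}$, so $\det D\Phi\equiv t^N\det Dh\pmod{t^{N+1}}$. For a general first-order term over $\overline{\F}_p$, the determinant $\det Dh$ has no zero on that finite set.
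\end{remark}

\end{document}
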